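\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathcal R}
\newcommand{\D}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newenvironment{stmt}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{rmk}[1]{\par\medskip\noindent\textit{Remark #1.}\ }{\par\medskip}

\title{The Hopf lemma and unique continuation for smooth CR mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{\S 0 Introduction}

Let $M$ and $M'$ be generic submanifolds of $\C^n$ of the same codimension $d$, and let $h:M\to M'$ be a CR mapping. One calls $h$ \emph{CR transversal} at $p_0\in M$ if
\[
dh(T_{p_0}M)+T^c_{h(p_0)}M'=T_{h(p_0)}M',
\]
where $T^c$ denotes the complex tangent space. For hypersurfaces this is the \emph{Hopf lemma property}. We write $\Jac h$ for the complex Jacobian determinant of $h$. The notation $\Jac h\not\equiv0$ means that it does not vanish identically in any neighborhood of $p_0$. Smooth means $C^\infty$, and a smooth function is \emph{flat} at $p_0$ if its Taylor series there is zero.

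Let $\rho=(\rho_1,\dots,\rho_d)$ be a defining function of $M$ and $L_1,\dots,L_{n-d}$ a commuting basis of CR vector fields. Consider the matrix whose rows are all the vectors $L^\alpha(\partial\rho_j/\partial Z)\in\C^n$, and let $r$ be the largest rank that it attains at points arbitrarily close to $p_0$. We shall say that $M$ has \emph{stable rank} at $p_0$ if some $r\times r$ minor is not flat at $p_0$. Every real analytic $M$ has stable rank. So does every smooth $M$ which is \emph{holomorphically nondegenerate} at $p_0$, since this means that some $n\times n$ minor is not flat.

Baouendi, Huang and Rothschild [BHR1, Theorem 1] established the Hopf lemma property for smooth $h$ with $\Jac h\not\equiv0$ under two main assumptions: $M$ is an essentially finite hypersurface, and the fiber $h^{-1}(h(p_0))$ is compact. In this paper we remove the second assumption and weaken the first. The result is local, holds in every codimension, and needs only finitely many derivatives of $h$ and $M'$. We also show that finite type alone is not enough, and we give applications to unique continuation and holomorphic extension.

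\begin{stmt}{Theorem 1}
Let $M\subset\C^n$ be a smooth generic submanifold which is of finite type and has stable rank at $p_0$. There is an integer $\ell$, depending only on $M$ and $p_0$, with the following property. If $M'\subset\C^n$ is a generic submanifold of class $C^\ell$ with $\dim M'=\dim M$, and $h:M\to M'$ is a CR mapping of class $C^\ell$ with $\Jac h\not\equiv0$, then $h$ is CR transversal at $p_0$.
\end{stmt}

\begin{stmt}{Corollary 1}
The conclusion of Theorem 1 holds in each of the following cases.
\begin{enumerate}
\item[(i)] $M$ is smooth, of finite type and holomorphically nondegenerate at $p_0$.
\item[(ii)] $M$ is a smooth hypersurface, essentially finite at $p_0$. This includes all smooth hypersurfaces of finite type in $\C^2$.
\item[(iii)] $M$ is real analytic and minimal at $p_0$.
\end{enumerate}
\end{stmt}

For pseudoconvex hypersurfaces the Hopf lemma property goes back to Forn\ae ss [Fo]. Baouendi and Rothschild treated smooth mappings into minimally convex hypersurfaces in [BR2]. Without convexity or compactness assumptions, the closest earlier result is due to Ebenfelt and Son [ES], following [BR1] and [ER]. They proved CR transversality for holomorphic and formal mappings with nonzero Jacobian whenever $M$ is of finite type. Their proof is formal, so it applies to a smooth CR mapping when $\Jac h$ is \emph{not flat} at $p_0$. It gives no information when the Jacobian is flat, which Theorem 1 allows. For the different problem of targets of larger dimension, see the recent paper [HZZ].

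In view of [ES], one would like to delete the stable rank condition from Theorem 1. This is impossible, even for hypersurfaces with nonzero Levi form.

\begin{stmt}{Theorem 2}
For every $n\ge3$ there are smooth hypersurfaces $M,M'\subset\C^n$ through $0$ and a smooth CR mapping $h:M\to M'$ with the following properties.
\begin{enumerate}
\item[(i)] $M$ has the same Taylor series at $0$ as $\im Z_n=|Z_1|^2+\dots+|Z_{n-2}|^2$. In particular $M$ is of finite type at $0$.
\item[(ii)] $h$ is the boundary value of a holomorphic mapping on one side of $M$, and $\Jac h\ne0$ on a dense open subset of $M$.
\item[(iii)] The Hopf lemma property fails for $h$ at $0$.
\end{enumerate}
\end{stmt}

The real analytic hypersurface displayed in (i) is covered by Corollary 1. Thus, for holomorphically degenerate $M$, the validity of the Hopf lemma is not determined by the Taylor series of $M$.

For holomorphically nondegenerate $M$, the method of Theorem 1 also shows that a mapping is determined by its Taylor series.

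\begin{stmt}{Theorem 3}
Let $M,M'\subset\C^n$ be smooth generic submanifolds of the same dimension, with $M$ of finite type and holomorphically nondegenerate at $p_0$. Let $h:M\to M'$ be a smooth CR mapping with $\Jac h\not\equiv0$.
\begin{enumerate}
\item[(a)] The order of vanishing of $\Jac h$ at $p_0$ is bounded by an integer depending only on $M$ and $p_0$.
\item[(b)] A smooth CR mapping $\tilde h:M\to M'$ with the same Taylor series as $h$ at $p_0$ coincides with $h$ near $p_0$.
\end{enumerate}
\end{stmt}

For CR diffeomorphisms of finitely nondegenerate manifolds, (b) follows from work of Ebenfelt [E] and of Kim and Zaitsev [KZ]. Combining Theorem 3 with a convergence theorem of Suny\'e, we obtain a reflection principle.

\begin{stmt}{Corollary 2}
Let $M,M'\subset\C^n$ be real analytic generic submanifolds of the same dimension, with $M$ minimal and holomorphically nondegenerate at $p_0$. Then every smooth CR mapping $h:M\to M'$ with $\Jac h\not\equiv0$ is the restriction of a holomorphic mapping near $p_0$.
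\end{stmt}

This contains [BHR1, Corollary 1]. For hypersurfaces, such results were proved by Merker [M, Theorem 1.2 and \S 9]. For algebraic targets, see [BHR2] and [MMZ]. In higher codimension, without essential finiteness or algebraicity, Corollary 2 appears to be new even for CR diffeomorphisms.

\begin{rmk}{0.1}
Finite type cannot simply be omitted from Theorem 1, as the mapping $(z,w)\mapsto(z,w^2)$ of $\{\im w=0\}$ shows. For smooth hypersurfaces in $\C^n$, $n\geq3$, Theorem 2 shows that minimality alone does not suffice. We do not know whether it suffices at points of infinite type in $\C^2$.
\end{rmk}

The proofs start from the identity (1.2) below, which is also the starting point of [ES]. It involves a real matrix $A$, and $h$ is CR transversal exactly where $A$ is invertible. We show that $A^{-1}$ satisfies a linear differential system with bounded coefficients in a cone with vertex $p_0$, and therefore cannot blow up at $p_0$. Complete differential systems were used for nondegenerate CR structures in [Ha], [E] and [KZ]. The system here is linear, and its coefficients stay bounded although $M$ may degenerate at the vertex.

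\section*{\S 1 Preliminaries}

Throughout, $M$ is smooth, $m=n-d$, and we shrink $M$ about $p_0$ whenever convenient. We use real coordinates $x$ on $M$ with $x(p_0)=0$. The CR vector fields $L_1,\dots,L_m$ are of type $(0,1)$ and commute; such a basis always exists locally. We put
\[
(X_1,\dots,X_{2m})=(L_1,\dots,L_m,\bar L_1,\dots,\bar L_m).
\]
For $I=(i_1,\dots,i_j)$ we call $X^I=X_{i_1}\cdots X_{i_j}$ a \emph{word} of length $|I|=j$. The empty word is the identity. Let $\D_j$ be the space of linear combinations, with smooth coefficients, of words of length at most $j$. By the Leibniz rule, $\D_i\D_j\subset\D_{i+j}$.

Recall that $M$ is of \emph{finite type} at $p_0$ if the $X_i$ and their iterated brackets span $\C T_{p_0}M$. In that case there is an integer $s\ge1$ such that, near $p_0$,
\begin{equation}
\text{every smooth complex vector field on $M$ belongs to $\D_s$.}\tag{1.1}
\end{equation}
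For real analytic $M$, finite type is equivalent to minimality. We refer to [BER] for this and other standard facts.

If $\Phi$ is a smooth $d\times n$ matrix on $M$ with $\Phi(p_0)\neq0$, let $\R(\Phi)$ be the matrix formed by the rows of all the $L^\alpha\Phi$, $\alpha\in\mathbb N^m$. Let $r(\Phi)$ be the largest rank attained by $\R(\Phi)$ at points arbitrarily close to $p_0$. We say that $\Phi$ has \emph{stable rank} if some minor of $\R(\Phi)$ of size $r(\Phi)$ is not flat at $p_0$.

The definitions in \S 0 are the case $\Phi=\rho_Z=(\partial\rho_j/\partial Z_k)$. They do not depend on the choice of $\rho$ or of the $L_i$, because the module generated by the rows of $\R(\rho_Z)$ over the smooth functions does not. The description of holomorphic nondegeneracy by minors is the usual criterion; see [BER, Chapter 11] and [BMR, Lemma 13.1].

Let $h:M\to M'$ be a CR mapping, with $h$ and $M'$ of class $C^\ell$, $\ell\ge2$. The forms $dZ_1,\dots,dZ_n$ restrict to a basis of the forms on $M$ that annihilate the $L_i$. Hence $dh=H\,dZ$ for a unique $n\times n$ matrix $H$ of class $C^{\ell-1}$, and by definition $\Jac h=\det H$. Contracting the identity $dH\wedge dZ=0$ with $L_i$ shows that the entries of $H$ are CR functions.

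The $d$ forms $\theta=i\rho_Z\,dZ$ are real and independent on $M$, and their common kernel is $T^cM$. Let $\rho'$ and $\theta'$ be the corresponding objects for $M'$. The forms $h^*\theta'=i\rho'_{Z'}(h)H\,dZ$ are real and annihilate the $L_i$, so they vanish on $T^cM$. Thus $h^*\theta'=A\theta$ for a \emph{real} $d\times d$ matrix $A$ of class $C^{\ell-1}$, that is,
\begin{equation}
\rho'_{Z'}(h)\,H=A\,\rho_Z\quad\text{on }M.\tag{1.2}
\end{equation}
The mapping $h$ is CR transversal at $p$ if and only if $\det A(p)\ne0$. Since $\rho'_{Z'}$ has rank $d$, (1.2) shows that $\det A\neq0$ wherever $\Jac h\ne0$.

We shall use two known results. The first follows from the fact that the support of a CR function is a union of CR orbits. The second is needed only for Corollary 2.

\begin{stmt}{Theorem A {\rm[T, Chapter II]}}
Let $M$ be a connected smooth generic submanifold, of finite type at every point. A CR function of class $C^1$ that vanishes on a nonempty open subset of $M$ vanishes identically.
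\end{stmt}

\begin{stmt}{Theorem B {\rm[S]}}
Let $M,M'\subset\C^n$ be real analytic generic submanifolds of the same dimension, with $M$ minimal at $p_0$ and $M'$ holomorphically nondegenerate at $p_0'$. Let $F:(\C^n,p_0)\to(\C^n,p_0')$ be a formal holomorphic mapping sending $M$ into $M'$, whose Jacobian determinant is a nonzero power series. Then $F$ is convergent.
\end{stmt}

\section*{\S 2 A differential inequality in a cone}

Theorems 1 and 3 both rest on Theorem 4 below, which concerns real combinations of CR functions with smooth coefficients. For a nonempty open subset $\Sigma$ of the unit sphere in $x$-space and $\delta>0$, we write
\[
\Gamma_\delta=\{t\xi:\ \xi\in\Sigma,\ 0<t<\delta\}\subset M .
\]

\begin{stmt}{Theorem 4}
Let $M$ be of finite type at $p_0$, and let $\Phi$ be a smooth $d\times n$ matrix of stable rank. There are integers $0<K<\kappa$ and a set $\Sigma$ as above such that the following hold.
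\begin{enumerate}
\item[(a)] For small $\delta$, the matrix $\R(\Phi)$ has rank $r(\Phi)$ at every point of $\Gamma_\delta$.
\item[(b)] Let $G$ be an invertible $e\times e$ matrix of class $C^\kappa$ near $p_0$, and let $\delta$ be sufficiently small. Let $U$ be a real $d\times e$ matrix of class $C^\kappa$ on an open set $\omega\subset\Gamma_\delta$. Suppose that on a dense open subset of $\omega$ we have
\[
UG=\Phi Y,
\]
where $Y$ is an $n\times e$ matrix of CR functions of class $C^\kappa$. Then the function $N=\sum_{|I|\le K}|X^IU|^2$ satisfies $|dN|\le CN$ on $\omega$, for some constant $C$.
\end{enumerate}
\end{stmt}

No bound on $Y$ is assumed. By Gronwall's inequality, the conclusion of (b) gives
\begin{equation}
N(x)\le \exp(C|x-y|)\,N(y)\quad\text{whenever the segment $[x,y]$ lies in $\omega$.}\tag{2.1}
\end{equation}
We first deduce Theorem 1.

\begin{proof}[Proof of Theorem 1]
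Apply Theorem 4 to $\Phi=\rho_Z$, and let $\ell=\kappa+1$. We may assume that $M$ is connected and of finite type at every point. By Theorem A, the open set $\{\Jac h\ne0\}$ is dense in $M$.

Choose a constant $n\times d$ matrix $E$ such that $G=\rho'_{Z'}(h)E$ is invertible near $p_0$. Let $\omega=\Gamma_\delta\cap\{\det A\ne0\}$, and let $U=A^{-1}$ on $\omega$. Where $\Jac h\ne0$, (1.2) gives
\[
UG=\rho_Z\,H^{-1}E,
\]
and $H^{-1}E$ is a matrix of CR functions there. Hence (2.1) holds.

Pick $q\in\Gamma_\delta$ with $\Jac h(q)\ne0$, so that $q\in\omega$. Let $t_0$ be the infimum of those $t\in(0,1]$ for which the segment $[tq,q]$ lies in $\omega$. By (2.1), $A^{-1}(tq)$ is bounded for $t_0<t\le1$. Therefore $\det A(t_0q)\ne0$. If $t_0$ were positive, this would contradict its definition. So $t_0=0$ and $\det A(p_0)\ne0$.
\end{proof}

The proof of Theorem 4 uses two lemmas. The first provides an equation in each CR direction.

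\begin{stmt}{Lemma 2.2}
Let $\Phi$ have stable rank. There are an integer $k\geq1$, a cone $\Gamma_\delta$ on which $\R(\Phi)$ has rank $r(\Phi)$, and smooth $d\times d$ matrices $C_{i\alpha}$ on $\Gamma_\delta$, such that
\begin{equation}
L_i^k\Phi=\sum_{|\alpha|<k}C_{i\alpha}\,L^\alpha\Phi\quad\text{on }\Gamma_\delta,\qquad i=1,\dots,m.\tag{2.3}
\end{equation}
The $C_{i\alpha}$ and each of their derivatives are bounded on $\Gamma_\delta$.
\end{stmt}

\begin{proof}
Put $r=r(\Phi)$. We may assume that $\R(\Phi)$ has rank at most $r$ everywhere. Choose an $r\times r$ minor $W$ which is not flat. It is formed from rows $v_1,\dots,v_r$ of matrices $L^\alpha\Phi$ with $|\alpha|\le k_0$.

The Taylor series of the rows of the $L^\alpha\Phi$, $|\alpha|<j$, generate a submodule of $\C[[x]]^n$ which increases with $j$. Since $\C[[x]]$ is Noetherian, these submodules are the same for $j=k$ and $j=k+1$, for some $k>k_0$. By Borel's theorem there are smooth matrices $C^0_{i\alpha}$ near $p_0$ such that
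\[
E_i=L_i^k\Phi-\sum_{|\alpha|<k}C^0_{i\alpha}\,L^\alpha\Phi
\]
is flat at $p_0$.

At a point where $W\ne0$, the vectors $v_1,\dots,v_r$ form a basis of the row space of $\R(\Phi)$. Any row $v$ of $E_i$ lies in that space. By Cramer's rule,
\[
v=\sum_{\nu=1}^r\frac{b_\nu}{W}\,v_\nu ,
\]
where $b_\nu$ is obtained from $W$ by replacing $v_\nu$ with $v$. Each $b_\nu$ is smooth and flat at $p_0$. Adding the quotients $b_\nu/W$ to the appropriate entries of the $C^0_{i\alpha}$, we obtain (2.3) on $\{W\neq0\}$.

Let $W_\mu$, of degree $\mu$, be the lowest nonzero homogeneous term in the Taylor series of $W$. Choose $\Sigma$ so that $|W_\mu|$ is bounded below on $\Sigma$ by a positive constant. Then $|W(x)|\ge c|x|^\mu$ on $\Gamma_\delta$, for some $c>0$ and all small $\delta$. Every derivative of $b_\nu/W$ is a flat function divided by a power of $W$, and so is bounded on $\Gamma_\delta$.
\end{proof}

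The second lemma turns equations in the separate directions $X_i$ into equations for all long words. Its algebraic part is a familiar argument about locally nilpotent actions of Lie algebras; compare [Ka, Chapter 3] and [Fe].

\begin{stmt}{Lemma 2.4}
Assume (1.1), and let $k\ge1$. There is an integer $K\ge k$ such that every word of length $j>K$ can be written as
\begin{equation}
X^I=\sum_{i=1}^{2m}P_iX_i^k+Q,\qquad P_i\in\D_{j-k},\quad Q\in\D_{j-1}.\tag{2.5}
\end{equation}
\end{stmt}

\begin{proof}
Let $\mathcal F$ be the free associative algebra over $\C$ on generators $y_1,\dots,y_{2m}$, graded by length. Let $\mathcal J$ be the two-sided ideal generated by the iterated brackets of the $y_i$ of length $s+1$. Then $\mathcal F/\mathcal J$ is the enveloping algebra $\mathcal U(\g)$ of the free nilpotent Lie algebra $\g$ of step $s$ on the $y_i$, and $\dim\g<\infty$. Consider the graded left $\mathcal U(\g)$-module
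\[
V=\mathcal F\Big/\Big(\mathcal J+\sum_i\mathcal F\,y_i^k\Big).
\]
It is generated by the class $v_0$ of $1$. We claim that $\dim V<\infty$.

The derivation $\ad y_i$ is nilpotent on $\g$, hence locally nilpotent on $\mathcal U(\g)$. For $P\in\mathcal U(\g)$ and $a\in\mathbb N$ we have
\begin{equation}
y_i^aP=\sum_{\nu=0}^a\binom a\nu\big((\ad y_i)^\nu P\big)\,y_i^{a-\nu}.\tag{2.6}
\end{equation}
Since $y_i^kv_0=0$, it follows that $y_i^aPv_0=0$ for large $a$. Thus $y_i$ acts locally nilpotently on $V$, and $\exp(ty_i)$ is a well defined linear automorphism of $V$ for $t\in\C$. By (2.6), for $y\in\g$ we have, as operators on $V$,
\[
\exp(ty_i)\,y\,\exp(-ty_i)=\exp(t\ad y_i)(y).
\]
Hence the set $S$ of elements of $\g$ that act locally nilpotently on $V$ is invariant under each $\exp(t\ad y_i)$. Differentiating in $t$, we see that the linear span of $S$ is invariant under each $\ad y_i$. This span contains the generators $y_i$, so it is all of $\g$.

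Choose a basis $u_1,\dots,u_b$ of $\g$ contained in $S$. By the Poincar\'e--Birkhoff--Witt theorem, $V$ is spanned by the vectors $u_1^{a_1}\cdots u_b^{a_b}v_0$. The images of a finite dimensional subspace under all powers of a locally nilpotent operator span a finite dimensional subspace. Applying this to $u_b,u_{b-1},\dots,u_1$ in turn proves the claim.

Choose $K\ge k$ so that $V$ vanishes in all degrees $j>K$. A monomial of such a degree in $\mathcal F$ is then a linear combination of elements of two kinds:
\begin{enumerate}
\item[(1)] products $P\,y_i^k$, where $P$ is a monomial of degree $j-k$;
\item[(2)] products $P'\beta P''$, where $\beta$ is a bracket of length $s+1$ and $P',P''$ are monomials whose degrees add up to $j-s-1$.
\end{enumerate}
Now substitute $X_i$ for $y_i$. Each $\beta$ becomes a vector field, which lies in $\D_s$ by (1.1). The terms of the second kind therefore lie in $\D_{j-1}$, and (2.5) follows.
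\end{proof}

\begin{proof}[Proof of Theorem 4]
Take $k$ and $\Sigma$ from Lemma 2.2, take $K$ from Lemma 2.4, and put $\kappa=K+s$. Part (a) is contained in Lemma 2.2.

Where $UG=\Phi Y$, we have $L^\alpha(UG)=(L^\alpha\Phi)Y$ for $|\alpha|\leq k$, because $Y$ is CR. Multiplying (2.3) on the right by $Y$ gives
\[
L_i^k(UG)=\sum_{|\alpha|<k}C_{i\alpha}\,L^\alpha(UG).
\]
This equation does not involve $Y$, and by continuity it holds on all of $\omega$. Expand it by the Leibniz rule and multiply on the right by $G^{-1}$. The result is
\begin{equation}
L_i^kU=\sum_{|\alpha|<k}B_{i\alpha}(L^\alpha U),\tag{2.7}
\end{equation}
where each $B_{i\alpha}(x)$ is a linear endomorphism of the space of complex $d\times e$ matrices. The entries of $B_{i\alpha}$ are polynomials in those of the $C_{i\beta}$, of $G^{-1}$, and of the derivatives of $G$ of order at most $k$. So their derivatives up to order $\kappa-k$ are bounded on $\Gamma_\delta$. Since $U$ is real, conjugating (2.7) gives
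\begin{equation}
\bar L_i^kU=\sum_{|\alpha|<k}\bar B_{i\alpha}(\bar L^\alpha U).\tag{2.8}
\end{equation}

Let $K<|I|=j\le K+s$. Apply (2.5) to $U$, and replace each $X_i^kU$ by the right side of (2.7) or (2.8). The operators $P_i$ differentiate the coefficients at most $j-k\le\kappa-k$ times, and only words of length less than $j$ act on $U$. Hence, with constants independent of the point of $\omega$,
\[
|X^IU|\le C\sum_{|I'|<j}|X^{I'}U|.
\]
Induction on $j$ gives $|X^IU|\le C\sqrt N$ for all $|I|\le K+s$. By (1.1), the operator $(\partial/\partial x_\nu)X^I$ belongs to $\D_{K+s}$ when $|I|\le K$. Thus $|d(X^IU)|\le C\sqrt N$ for $|I|\le K$, and $|dN|\le CN$.
\end{proof}

\section*{\S 3 Consequences of Theorems 1 and 4}

We now prove Corollary 1, Theorem 3 and Corollary 2.

\begin{proof}[Proof of Corollary 1]
In case (i) the rank is stable, with $r=n$. In case (iii), $M$ is of finite type. Choosing $\rho$ and the $L_i$ real analytic, we see that a flat minor vanishes identically, so the rank is again stable.

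Case (ii) is contained in (i), by the following standard argument. In formal normal coordinates $Z=(z,w)$, the Taylor series of $M$ has the form
\[
\bar w=Q(\bar z,Z),\qquad Q(\chi,Z)=\sum_\alpha q_\alpha(Z)\chi^\alpha,\qquad q_0=w .
\]
Essential finiteness means that the $q_\alpha$ generate an ideal of finite codimension in $\C[[Z]]$. Finite type means that $q_\alpha(z,0)\not\equiv0$ for some $\alpha$. The first condition implies the second, and the two are equivalent when $n=2$.

In the formal coordinates $(Z,\chi)$ on $M$, we may take $L_i=\partial/\partial\chi_i$ and replace $\rho_Z$ by $Q_Z$. At $\chi=0$, the row $L^\alpha Q_Z$ equals $\alpha!\,\partial q_\alpha/\partial Z$. A finite formal mapping has generic rank $n$. So if the ideal has finite codimension, some $n$ of the $q_\alpha$ have nonzero Jacobian determinant, and $M$ is holomorphically nondegenerate.
\end{proof}

\begin{proof}[Proof of Theorem 3]
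Put $\Psi=\rho'_{Z'}(h)$. By Theorem 1, $A$ is invertible near $p_0$. Since $H$ is CR, (1.2) gives
\[
L^\alpha\rho_Z=L^\alpha(A^{-1}\Psi)\,H .
\]
The rows of $L^\alpha(A^{-1}\Psi)$ are linear combinations, with smooth coefficients, of rows of $\R(\Psi)$. Let $W$ be an $n\times n$ minor of $\R(\rho_Z)$ which is not flat. By multilinearity of the determinant,
\begin{equation}
W=(\Jac h)\sum_j f_jW_j,\tag{3.1}
\end{equation}
where the sum is finite, the $f_j$ are smooth, and the $W_j$ are $n\times n$ minors of $\R(\Psi)$. So the order of $\Jac h$ at $p_0$ is at most that of $W$, which proves (a). It also follows that some $W_j$ is not flat.

For (b), put $f=\tilde h-h$. This is a vector of smooth CR functions, flat at $p_0$. Near $p_0$,
\[
0=\rho'(\tilde h)-\rho'(h)=2\re(\Phi f),\qquad\text{where}\quad \Phi=\int_0^1\rho'_{Z'}(h+tf)\,dt .
\]
The matrix $\Phi$ is smooth and has the same Taylor series as $\Psi$. Therefore $\R(\Phi)$ has an $n\times n$ minor which is not flat, and $\Phi$ has stable rank with $r(\Phi)=n$.

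The vector $U=i\Phi f$ is real. Apply Theorem 4 with $e=1$, $G=1$, $Y=if$ and $\omega=\Gamma_\delta$. Since $U$ is flat, $N(y)\to0$ as $y\to p_0$. Taking $y=tx$ in (2.1) and letting $t\to0$, we find that $U=0$ on $\Gamma_\delta$. Consequently $(L^\alpha\Phi)f=0$ on $\Gamma_\delta$ for all $\alpha$. By Theorem 4(a), $f=0$ on $\Gamma_\delta$. By Theorem A, $f=0$ near $p_0$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
The Taylor series of $h$ defines a formal holomorphic mapping $F$ sending $M$ into $M'$; see [BER, \S 1.7]. By Theorem 3(a), the Jacobian determinant of $F$ is a nonzero power series.

We check that $M'$ is holomorphically nondegenerate at $h(p_0)$. Since $dh$ maps CR vectors to CR vectors, the chain rule expresses each row of $\R(\Psi)$ as a smooth linear combination of rows of $\R(\rho'_{Z'})\circ h$. Here $\R(\rho'_{Z'})$ is formed with the CR vector fields of $M'$. We saw in (3.1) that some $n\times n$ minor of $\R(\Psi)$ is not flat. Hence some $n\times n$ minor of $\R(\rho'_{Z'})$ is not flat at $h(p_0)$.

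By Theorem B, $F$ converges. The real analytic function $\rho'\circ F|_M$ is flat at $p_0$, so $F$ maps a neighborhood of $p_0$ in $M$ into $M'$. Theorem 3(b), with $\tilde h=F|_M$, shows that $h=F|_M$ near $p_0$.
\end{proof}

\begin{rmk}{3.2}
Suppose that $M$ is connected, and of finite type and holomorphically nondegenerate at every point. Then a smooth CR mapping $h:M\to M'$ is CR transversal either everywhere or nowhere. Indeed, the derivation of (3.1) is valid near any point where $h$ is CR transversal, and shows that $\Jac h$ is not identically zero. Theorems A and 1 then apply at every point. In particular, the conclusions of [BHR1, Theorems 1 and 3] hold without the assumption on the fiber in the first, and without the assumption on $U\setminus U_1$ in the second.
\end{rmk}

\section*{\S 4 A counterexample and a final remark}

\begin{proof}[Proof of Theorem 2]
Write $Z=(z,\zeta,w)\in\C^{n-2}\times\C\times\C$. Let $\eta$ be a smooth function on $\C\setminus\{0\}$ which depends only on $\arg w$, equals $1$ for $|\arg(-iw)|\le2\pi/3$, and vanishes for $|\arg(-iw)|\ge3\pi/4$. Using the principal branch of the square root, put
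\[
g(w)=\eta(w)\exp\big(-(-iw)^{-1/2}\big),\qquad b(w)=\exp\big(-|w|^{-1/4}\big),\qquad \psi=g/b .
\]
All three functions are set equal to $0$ at $w=0$, and $g=\psi=0$ where $\eta=0$. On the support of $\eta$ we have $\re(-iw)^{-1/2}\ge c|w|^{-1/2}$, with $c=\cos(3\pi/8)>0$. So, near $0$, each derivative of $g$ or $\psi$ is bounded by a constant times a power of $1/|w|$ times $\exp(-c|w|^{-1/2}+|w|^{-1/4})$. Thus $g$ and $\psi$, like $b$, are smooth on $\C$ and flat at $0$.

Near the origin, define $M=\{\rho=0\}$ and $M'=\{\rho'=0\}$ by
\begin{align*}
\rho&=\im w-|z|^2-\im\big(\zeta\psi(w)\big),\\
\rho'&=b(w')\big(\im w'-|z'|^2\big)-\im\zeta' .
\end{align*}
These are smooth hypersurfaces, since $d\rho(0)=d\im w$ and $d\rho'(0)=-d\im\zeta'$. Property (i) holds because $\psi$ is flat; the Levi form of $M$ at $0$ has rank $n-2\geq1$. Let
\[
h(z,\zeta,w)=\big(z,\ \zeta g(w),\ w\big).
\]
Since $b$ is real and $b\psi=g$, we have $\rho'\circ h=b(w)\rho$. Hence $h$ maps $M$ into $M'$.

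Restrict to a neighborhood of $0$ in which $|\zeta\psi(w)|\le|w|/4$. If $\rho\ge0$, then $\im w\ge-|w|/4$, and there are two possibilities.

If $w\ne0$, then $|\arg(-iw)|<2\pi/3$. So $g$ is holomorphic and nonzero near $w$.

If $w=0$, then $z=0$ and the point lies on $M$. There $dg=0$.

It follows that $\bar\partial h=0$ at every point of $\{\rho\ge0\}$. So $h$ is holomorphic on the side $\{\rho>0\}$ and restricts to a smooth CR mapping of $M$. Its Jacobian is $g(w)$, which vanishes on $M$ only along the complex line $z=0$, $w=0$. This proves (ii).

Finally, $T^c_0M'=\{\zeta'=0\}$, and the $\zeta'$ component of $dh(0)$ is zero. Therefore $dh(T_0M)\subset T^c_0M'$, which proves (iii).
\end{proof}

\begin{rmk}{4.1}
The same function $g$ shows that holomorphic nondegeneracy cannot be replaced by stable rank in Theorem 3 or Corollary 2. Consider the real analytic hypersurface $\im w=|z|^2$ in the variables $(z,\zeta,w)$, which is of finite type when $n\ge3$. Its smooth CR self-mapping $(z,\zeta g(w),w)$ has a Jacobian that is flat at $0$ but not identically zero. Its smooth CR automorphism $(z,\zeta+g(w),w)$ has the Taylor series of the identity at $0$, but is not the identity near $0$, and so is not real analytic.
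\end{rmk}

\begin{thebibliography}{BHR2}

\bibitem[BER]{BER} M.~S. Baouendi, P. Ebenfelt and L.~P. Rothschild, \emph{Real submanifolds in complex space and their mappings}, Princeton Math. Ser. 47, Princeton Univ. Press, 1999.

\bibitem[BHR1]{BHR1} M.~S. Baouendi, X. Huang and L.~P. Rothschild, \emph{Nonvanishing of the differential of holomorphic mappings at boundary points}, Math. Res. Lett. 2 (1995); arXiv:math/9603203.

\bibitem[BHR2]{BHR2} M.~S. Baouendi, X. Huang and L.~P. Rothschild, \emph{Regularity of CR mappings between algebraic hypersurfaces}, Invent. Math. 125 (1996); arXiv:math/9505202.

\bibitem[BMR]{BMR} M.~S. Baouendi, N. Mir and L.~P. Rothschild, \emph{Reflection ideals and mappings between generic submanifolds in complex space}, J. Geom. Anal. 12 (2002); arXiv:math/0012243.

\bibitem[BR1]{BR1} M.~S. Baouendi and L.~P. Rothschild, \emph{Geometric properties of mappings between hypersurfaces in complex space}, J. Differential Geom. 31 (1990), 473--499.

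\bibitem[BR2]{BR2} M.~S. Baouendi and L.~P. Rothschild, \emph{A generalized complex Hopf lemma and its applications to CR mappings}, Invent. Math. 111 (1993), 331--348.

\bibitem[E]{E} P. Ebenfelt, \emph{Finite jet determination of holomorphic mappings at the boundary}, Asian J. Math. 5 (2001), 637--662.

\bibitem[ER]{ER} P. Ebenfelt and L.~P. Rothschild, \emph{Transversality of CR mappings}, Amer. J. Math. 128 (2006); arXiv:math/0410445.

\bibitem[ES]{ES} P. Ebenfelt and D.~N. Son, \emph{CR transversality of holomorphic mappings between generic submanifolds in complex spaces}, Proc. Amer. Math. Soc. 140 (2012); arXiv:1006.0541.

\bibitem[Fe]{Fe} S.~L. Fernando, \emph{Lie algebra modules with finite-dimensional weight spaces, I}, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[Fo]{Fo} J.~E. Forn\ae ss, \emph{Biholomorphic mappings between weakly pseudoconvex domains}, Pacific J. Math. 74 (1978), 63--65.

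\bibitem[Ha]{Ha} C.-K. Han, \emph{Complete differential system for the mappings of CR manifolds of nondegenerate Levi forms}, Math. Ann. 309 (1997), 401--409.

\bibitem[HZZ]{HZZ} X. Huang, Y. Zhang and W. Zhu, \emph{A Hopf lemma for holomorphic maps into hyperquadrics}, arXiv:2609.03316.

\bibitem[Ka]{Ka} V.~G. Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KZ]{KZ} S.-Y. Kim and D. Zaitsev, \emph{Equivalence and embedding problems for CR-structures of any codimension}, Topology 44 (2005), 557--584.

\bibitem[M]{M} J. Merker, \emph{On envelopes of holomorphy of domains covered by Levi-flat hats and the reflection principle}, Ann. Inst. Fourier 52 (2002); arXiv:math/0403539.

\bibitem[MMZ]{MMZ} F. Meylan, N. Mir and D. Zaitsev, \emph{Holomorphic extension of smooth CR-mappings between real-analytic and real-algebraic CR-manifolds}, Asian J. Math. 7 (2003); arXiv:math/0201267.

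\bibitem[S]{S} J.-C. Suny\'e, \emph{On formal maps between generic submanifolds in complex space}, J. Geom. Anal. 19 (2009); arXiv:0906.1955.

\bibitem[T]{T} F. Treves, \emph{Hypo-analytic structures: local theory}, Princeton Math. Ser. 40, Princeton Univ. Press, 1992.

\end{thebibliography}
\end{document}
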